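\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\pw}{pw}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\sm}{\setminus}

\begin{document}

\title[Metric Dimension, Diameter and Minors]{Metric Dimension and Diameter\\ in Minor-Closed Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{metric dimension, diameter, order, graph minor, pathwidth, treewidth}
\subjclass[2020]{05C12, 05C35, 05C83}

\begin{abstract}
The \emph{metric dimension} of a connected graph is the least number of vertices whose distances tell all vertices apart. A graph with metric dimension $\beta$ and diameter $D$ can have more than $(2D/3)^\beta$ vertices. In a proper minor-closed class, however, the order is at most a polynomial in $D$ whose degree does not depend on $\beta$. We study the least such degree, called the \emph{growth exponent} of the class. We first prove that excluding a graph $H$ as a minor bounds the exponent by the pathwidth of $H$. For $2\leq s\leq t$, this shows that the exponent is exactly $s$ when $H$ is $K_{s,t}$ or the $s\times t$ grid. We then determine the exponent of every proper minor-closed class up to an absolute constant factor. For $H$-minor-free graphs it is $\Theta(\tw(H)+\sqrt{\pw(H)})$, unless $H$ is a disjoint union of paths. The earlier general bounds on the exponent grow with the order of $H$.
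\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected graph\footnote{All graphs are finite and simple. We write $\dist(v,w)$ for distance, and $\tw$ and $\pw$ for treewidth and pathwidth; see \cite{Diestel} for these and for minors. A vertex set is \emph{connected} if it induces a connected subgraph. Two disjoint sets or subgraphs are \emph{adjacent} if some edge joins them. For a vertex set $C$, the set of vertices outside $C$ with a neighbour in $C$ is $N(C)$. The set of integers from $i$ to $j$ is $[i,j]$.}. A set $A\subseteq V(G)$ \emph{resolves} a set $X\subseteq V(G)$ if no two vertices of $X$ have the same list of distances to the vertices of $A$. The \emph{metric dimension} of $G$ is the least size of a set that resolves $V(G)$. The notion goes back to Slater \cite{Slater} and to Harary and Melter \cite{HM}.

A graph with metric dimension $\beta$ and diameter $D$ has at most $D^\beta+\beta$ vertices \cite{CEJO,KRR}. Hernando, Mora, Pelayo, Seara and Wood \cite{HMPSW} found the exact maximum, which is
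\[
\left(\left\lfloor\frac{2D}{3}\right\rfloor+1\right)^{\beta}+\beta\sum_{i=1}^{\lceil D/3\rceil}(2i-1)^{\beta-1}.
\]
Their extremal graphs contain large $\beta$-dimensional grids. Beaudou, Dankelmann, Foucaud, Henning, Mary and Parreau \cite[Problem~1]{BDFHMP} asked for the maximum within a given class of graphs. They showed that once a minor is excluded, the exponent of $D$ no longer grows with $\beta$.

For a proper minor-closed class $\CC$, let $n_\CC(\beta,D)$ be the maximum order of a connected graph in $\CC$ with metric dimension at most $\beta$ and diameter at most $D$. The \emph{growth exponent} $e(\CC)$ is the infimum of the reals $e\geq0$ such that $n_\CC(\beta,D)=O(D^e)$ for each fixed $\beta$. For the class of $H$-minor-free graphs we write $n_H(\beta,D)$ and $e(H)$. If $\CC$ omits a path, then its connected members have bounded diameter and $e(\CC)=0$. For the other classes there are two basic questions:
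\begin{itemize}
\item Which features of an excluded minor $H$ bound $e(H)$?
\item How large is $e(\CC)$ for an arbitrary class $\CC$?
\end{itemize}

Answers are known for particular classes. The maximum order is $\Theta(\beta D^2)$ for trees and outerplanar graphs, and at most $(\beta D+1)^{h-1}+1$ for $K_h$-minor-free graphs \cite{BDFHMP}. Joret and Rambaud \cite{JR} obtained the bounds $O(\beta D^4)$ for planar graphs and $O(\beta D^5)$ on a fixed surface. Fredslund-Hansen, Mozes and Weimann \cite{FMW} recently gave a sharp count of the distance patterns on a face, a quantity that underlies the planar bound. Beaudou, Bok, Foucaud, Quiroz and Raymond \cite{BBFQR} proved the bound $O(\beta D^{3h-3})$ for $K_h$-minor-free graphs, and the tight bound $O(\beta D^{w+1})$ for graphs of treewidth $w$. For a general excluded minor $H$, these results give exponents that grow with the order of $H$. For instance, they do not bound $e(K_{3,t})$ independently of $t$.

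Our first result, proved in Section~\ref{sec:pw}, is that
\[
e(H)\leq\pw(H)
\]
for every graph $H$. Equivalently, a graph with bounded metric dimension and many more than $D^p$ vertices contains any prescribed graph of pathwidth $p$ as a minor.

Our second result, proved in Section~\ref{sec:all}, answers the second question up to a constant factor. Define
\[
\theta(H):=\max\bigl\{\tw(H),\bigl\lfloor\sqrt{\pw(H)}\bigr\rfloor\bigr\}
\quad\text{and}\quad
\theta(\CC):=\min\{\theta(H):H\notin\CC\}.
\]
Then every proper minor-closed class $\CC$ that contains all paths satisfies
\[
\theta(\CC)\leq e(\CC)\leq 30\,\theta(\CC)+31 .
\]
For example, graphs of pathwidth at most $w$ have exponent $\Theta(\sqrt w)$, whereas graphs of treewidth at most $w$ have exponent $w+1$. The analogous question for weak colouring numbers is studied by Hodor, La, Micek and Rambaud \cite{HLMR}.

Section~\ref{sec:tight} combines these results to give exact exponents. In particular, $e(H)=\pw(H)$ whenever $\pw(H)=\tw(H)\geq2$. All our upper bounds are polynomial in $\beta$, and they are linear in $\beta$ if some planar graph is excluded. We do not know whether they can always be made linear in $\beta$, and we do not determine the exact exponent of every class.

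\section{Excluded Minors of Given Pathwidth}\label{sec:pw}

This section is devoted to the following theorem.

\begin{thm}\label{thm:pw}
For every graph $H$ with at least one edge there is a constant $\gamma$ such that, for all positive integers $\beta$ and $D$,
\[
n_H(\beta,D)\leq(2\beta)^\gamma D^{\pw(H)}.
\]
\end{thm}

The plan is as follows. From each vertex we walk towards several resolving vertices at once, and branch when forced to. After fixing the distances to $s$ well-chosen vertices, many of the resulting subgraphs are disjoint, and we obtain a large $K_{s,t}$ minor. Since the degree is bounded, its $s$ large branch sets can be arranged as parallel rails. Every graph of pathwidth $s$ can be laid out along such rails.

From now until the end of Section~\ref{sec:upper}, $H$ is a graph with at least one edge and $h:=\max\{3,|V(H)|\}$. The graph $G$ is connected and $H$-minor-free, with diameter at most $D$ and maximum degree at most $\Delta$, where $D,\Delta\geq1$. Graphs with no $K_h$ minor have bounded average degree \cite{Mader}. So there is an integer $d=d(h)$ such that every minor of $G$ has an orientation with maximum out-degree at most $d$. The letter $\gamma$ denotes a constant that may change from one statement to the next, but never depends on $G$, $D$, $\Delta$ or $\beta$.

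\subsection{Few Landmarks}

We begin by reducing to a resolving set of bounded size. The proof combines the bound on the VC-dimension of balls from \cite{CEV,BT} with the linear-algebra proof of the Sauer--Shelah lemma \cite{FP}. VC-dimension was first applied to the present problem in \cite{BDFHMP}.

\begin{lem}\label{lem:few}
If a nonempty set $A$ resolves $X$, then some set of at most $h-1$ vertices of $A$ resolves a subset of $X$ of size at least $|X|/|A|^{h-1}$.
\end{lem}

\begin{proof}
Let $\chi_{a,r}$ be the indicator function of $\{v:\dist(v,a)\leq r\}$. Take distinct $a_1,\dots,a_h\in A$ and integers $r_1,\dots,r_h$, and put $\chi_i:=\chi_{a_i,r_i}$. We claim that for some $i\neq j$, the function $\chi_i\chi_j\prod_{l\neq i,j}(1-\chi_l)$ is identically zero.

Suppose not. Put each vertex $v$ in the class $V_i$, where $i$ is the least index minimising $\dist(v,a_i)-r_i$. A shortest path from a vertex of $V_i$ to $a_i$ stays in $V_i$. For $i\neq j$, take a vertex at which the above function is $1$. Shortest paths from it to $a_i$ and to $a_j$ stay in $V_i\cup V_j$. As $h\geq3$, this forces $a_i\in V_i$ for each $i$. So the classes are nonempty, connected and pairwise adjacent. They form a $K_h$ minor, and the claim follows.

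Since $A$ resolves $X$, the space $\mathbb R^X$ is spanned by products of functions $\chi_{a,r}$ with at most one factor for each $a\in A$. By the claim, a product with at least $h$ factors is a linear combination of shorter products. Hence $\mathbb R^X$ is spanned by functions that each depend only on the distances to one set of $\min\{h-1,|A|\}$ vertices of $A$. There are at most $|A|^{h-1}$ such sets. So the vertices of $X$ have at least $|X|/|A|^{h-1}$ different lists of distances to one of them.
\end{proof}

Applying Lemma~\ref{lem:few} to $V(G)$, and to the neighbourhood of each vertex, gives the following.

\begin{cor}\label{cor:few}
If $G$ has metric dimension at most $\beta$, then some set of at least $|V(G)|/\beta^{h-1}$ vertices is resolved by at most $h-1$ vertices, and $G$ has maximum degree at most $(3\beta)^{h-1}$.\qed
\end{cor}

\subsection{The Splitting Tree}

Fix a nonempty set $A\subseteq V(G)$, whose elements we call \emph{landmarks}. Write $f_a(v):=\dist(v,a)$, and $f_B(v):=(f_a(v))_{a\in B}$ for $B\subseteq A$. Some functions \emph{determine} a function $\psi$ on a set $X$ if any two vertices of $X$ that agree on all of them agree on $\psi$. They \emph{separate} $X$ if they determine the identity on $X$.

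Let $J\subseteq A$ be nonempty. A \emph{$J$-step} from a vertex $v$ is a neighbour $u$ of $v$ with $f_a(u)=f_a(v)-1$ for all $a\in J$. We write $a$-step for $\{a\}$-step. A \emph{rule} for $J$ is a function $\sigma$ that selects a $J$-step from every vertex that has one. Starting at $v$ and applying $\sigma$ for as long as possible gives a path $P_\sigma(v)$ with at most $D$ edges. Let $z_\sigma(v)$ be its last vertex. Three facts are used throughout:
\begin{itemize}
\item The function $z_\sigma$ is constant on $P_\sigma(v)$, and so is $f_a-f_b$ for $a,b\in J$.
\item If $J=\{a\}$ then $z_\sigma(v)=a$.
\item If $\emptyset\neq K\subseteq J$, then $\sigma$ extends to a rule $\tau$ for $K$. For any such $\tau$, the path $P_\sigma(v)$ is an initial part of $P_\tau(v)$, and $z_\tau(v)=z_\tau(z_\sigma(v))$.
\end{itemize}

A \emph{splitting tree} is a rooted binary tree whose \emph{nodes} are nonempty subsets of $A$. The root is $A$, the leaves are the singletons, and each non-leaf node $J$ is the disjoint union of its children $J^+$ and $J^-$. Each node $J$ carries a rule $\sigma_J$ for $J$, which extends the rule of its parent. It also carries a \emph{leader} $\ell(J)\in J$, and the leader of a non-leaf node is the leader of one of its children. We abbreviate $P_{\sigma_J}$ and $z_{\sigma_J}$ to $P_J$ and $z_J$.

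A vertex $x$ \emph{fits} a non-leaf node $J$ if $J^+$ is inclusion-maximal among the subsets $K\subseteq J$ for which there is a $K$-step from $z_J(x)$. This has the following consequence.
\begin{enumerate}
\item[(S)] If $x$ fits $J$ and $K\subseteq J^+$ is a node, then $P_K(x)$ continues beyond $z_J(x)$, and its next vertex is not a $b$-step from $z_J(x)$ for any $b\in J^-$.
\end{enumerate}

Part (b) of the next lemma is where sparsity enters. Part (c) is needed only for Lemma~\ref{lem:exact}, where it saves a factor of $D$.

\begin{lem}\label{lem:split}
There is $\varepsilon=\varepsilon(h,|A|)>0$ such that, whenever $A$ resolves $X_0$, there are a splitting tree and a set $X\subseteq X_0$ with $|X|\geq\varepsilon|X_0|$ that satisfy the following.
\begin{enumerate}
\item[(a)] Every vertex of $X$ fits every non-leaf node.
\item[(b)] If $K$ and $L$ are disjoint nodes, then on $X$, one of $z_K,z_L$ is determined by the other together with $f_{\ell(K)}-f_{\ell(L)}$.
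\item[(c)] Let $J$ be a node with $|J|\geq3$ and $J^-=\{c\}$. Let $a\in J^+$, where $a\neq\ell(J^+)$ if $|J|=3$. Then one of the following holds:
\begin{enumerate}
\item[(c1)] For every $x\in X$ with $z_J(x)\neq c$, some $c$-step from $z_J(x)$ is not a $(J\sm\{a\})$-step.
\item[(c2)] There is a rule $\tau$ for $J\sm\{a\}$, extending $\sigma_J$, such that $z_\tau$ and $f_{A\sm\{a\}}$ separate $X$.
\item[(c3)] $|J|\geq4$, and for every $x\in X$ there is a vertex $x'$ that fits $J$ and all ancestors of $J$, such that $z_{J^+}(x')=z_{J^+}(x)$, $f_c(x')<f_c(x)$ and $f_{A\sm\{c\}}(x')=f_{A\sm\{c\}}(x)$.
\end{enumerate}
\end{enumerate}
\end{lem}

\begin{proof}
Start with $X:=X_0$. We shrink $X$ a bounded number of times, each time by a bounded factor. All the listed properties survive shrinking, because $x'$ in (c3) need not lie in $X$. Rules and leaders are arbitrary unless specified.

We build the tree from the root down. Suppose that a node $J$ with $|J|\geq2$ and its rule have been chosen. Shrink $X$ so that the family $\mathcal S$ of sets $K\subseteq J$ with a $K$-step from $z_J(x)$ is the same for all $x\in X$. This family is nonempty and does not contain $J$. We always take $J^+$ to be a maximal member of $\mathcal S$, which gives (a).

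First suppose that $|J|\geq4$, and that $\mathcal S$ contains $J\sm\{c\}$ and $J\sm\{c'\}$ for distinct $c,c'\in J$. Let $\tau$ be a rule for $J\sm\{c'\}$ that extends $\sigma_J$. Call $x\in X$ \emph{covered} if some $x'\in X$ agrees with $x$ on $z_\tau$ and $f_{A\sm\{c'\}}$, and has $f_{c'}(x')<f_{c'}(x)$.
\begin{itemize}
\item If at least half of $X$ is covered, keep the covered vertices, and put $J^-:=\{c'\}$ and $\sigma_{J^+}:=\tau$. Then (c3) holds.
\item Otherwise keep the uncovered vertices, and put $J^-:=\{c\}$. Since $A$ resolves $X$, (c2) holds for $a=c'$. A $(J\sm\{c'\})$-step from $z_J(x)$ is a $c$-step but not a $c'$-step, so (c1) holds for all other $a$.
\end{itemize}

In all other cases let $J^+$ be any maximal member of $\mathcal S$. Suppose that $J^-=\{c\}$. If $|J|\geq4$, then $J\sm\{a\}\notin\mathcal S$ for every $a\in J^+$, so (c1) holds. If $|J|=3$, we may assume that $\{c\}\in\mathcal S$, since otherwise (c1) is vacuous. Take a maximal member $K$ of $\mathcal S$ containing $c$, and choose $\ell(J^+)$ in $J\sm K$. A $K$-step from $z_J(x)$ is a $c$-step but not an $\ell(J^+)$-step, so (c1) holds.

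It remains to arrange (b) for each pair of disjoint nodes $K,L$. By symmetry, $K\subseteq J^+$ and $L\subseteq J^-$ for some node $J$. Let $\varphi:=f_{\ell(K)}-f_{\ell(L)}$, and let $X_r:=\{x\in X:\varphi(x)=r\}$. Let $F_r$ be the bipartite graph with parts $z_K(X_r)$ and $z_L(X_r)$, and with edges $z_K(x)z_L(x)$ for $x\in X_r$.

We claim that $F_r$ is a minor of $G$. For $x\in X_r$, let $P'(x)$ be the part of $P_K(x)$ strictly after $z_J(x)$. The function $\varphi$ does not increase along $P_K(x)$, and by (S) it decreases on leaving $z_J(x)$. Thus $\varphi<r$ on $P'(x)$. On the other hand, $\varphi\geq r$ on $P_L(x)$. As branch sets, take the unions of the paths $P'(x)$ with a common last vertex, and the unions of the paths $P_L(x)$ with a common last vertex. These sets are connected. They are disjoint, because two paths that follow the same rule and meet have the same last vertex. Since $z_J(x)$ lies on $P_L(x)$ and is adjacent to $P'(x)$, the claim holds.

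Orient each $F_r$ with maximum out-degree at most $d$, and give the edges leaving each vertex distinct labels from $[1,d]$. Each $x\in X$ receives the direction and the label of its edge. Keep the vertices with the most common direction and label. This loses a factor of at most $2d$. Now $r$ and the tail of the edge of $x$ determine its head.
\end{proof}

Fix $X$ and a splitting tree as in Lemma~\ref{lem:split}. Given $B\subseteq A$, call a node $J$ \emph{active} if $|J\cap B|\geq2$.

\begin{lem}\label{lem:grow}
Let $2\leq s\leq|A|$, and suppose that no set of fewer than $s$ landmarks resolves $X$. Then $A$ can be partitioned into $s$ nodes so that, if $B$ is the set of their leaders, then $z_J$ and $f_B$ separate $X$ for every active node $J$.
\end{lem}

\begin{proof}
Start with the partition $\{A\}$, for which no node is active. Suppose that we have a partition $\mathcal F$ into fewer than $s$ nodes with the stated property, and let $B$ be its set of leaders. For $K,L\in\mathcal F$, write $K\to L$ if $z_K$ and $f_B$ determine $z_L$ on $X$. This relation is reflexive and transitive, and by Lemma~\ref{lem:split}(b) any two nodes are comparable. So there is $K\in\mathcal F$ with $K\to L$ for all $L\in\mathcal F$.

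For $a\in L$ we have
\[
f_a(x)=f_{\ell(L)}(x)+f_a(z_L(x))-f_{\ell(L)}(z_L(x)).
\]
Hence $z_K$ and $f_B$ determine $f_A$ on $X$, and therefore separate $X$. If $K$ were a singleton, then $z_K$ would be constant and $B$ would resolve $X$. So we can replace $K$ by its two children. This adds one landmark to $B$, and $K$ is the only new active node.
\end{proof}

\subsection{Frames}\label{sec:frames}

An \emph{$s$-frame} of \emph{size} $M$ in $G$ consists of $s$ rooted trees of height at most $D$, and $M$ connected subgraphs called \emph{bodies}. These $s+M$ subgraphs are pairwise disjoint, and each body is adjacent to each tree.

Let $B$ be as in Lemma~\ref{lem:grow}, and let $Y$ be a nonempty subset of $X$ on which $f_B$ is constant. Thus $z_J$ is injective on $Y$ for every active node $J$. We shall turn vertices of $Y$ into bodies.

Order $A$ so that $J^+$ precedes $J^-$ for every non-leaf node $J$. Every node is an interval in this order. For $b\in B$, let $g_b(v):=f_b(v)-f_b(y)$, where $y\in Y$. Let $I(v)$ be the set of those $b\in B$ that minimise $g_b(v)$, and let $\lambda(v)$ be the last element of $I(v)$. Then $I(x)=B$ for $x\in Y$. Since a distance changes by at most $1$ along an edge, we also have:
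\begin{enumerate}
\item[(I)] If $b\in I(v)$ and $u$ is a $b$-step from $v$, then $I(u)$ consists of those $a\in I(v)$ for which $u$ is an $a$-step from $v$.
\end{enumerate}

For $b\in B$, let $J_b$ be the smallest active node containing $b$. The child of $J_b$ that contains $b$ contains no other element of $B$, so both children meet $B$. Call $b$ \emph{late} if $b\in J_b^-$. Observe that if $b$ is the last element of $J\cap B$ for an active node $J$, then $J_b\subseteq J$ and $b$ is late.

\begin{lem}\label{lem:label}
Let $x\in Y$, let $K$ be a node that meets $B$, and let $v\in P_K(x)$. Let $J\supseteq K$ be the largest node with $v\in P_J(x)$. Then $J\cap B\subseteq I(v)$, and $\lambda(v)$ is the last element of $J\cap B$. Moreover, $\lambda(z_K(x))$ is the last element of $K\cap B$.
\end{lem}

\begin{proof}
By (I) we have $J\cap B\subseteq I(v)$. A landmark that comes after $J$ lies in $L^-$ for some node $L$ with $J\subseteq L^+$. Since $v\notin P_L(x)$, the path $P_J(x)$ leaves $z_L(x)$ before it reaches $v$. By (S) and (I), no element of $L^-$ is in $I(v)$. The same argument applies to $z_K(x)$ with $K$ in place of $J$, because (S) shows that $z_K(x)\notin P_L(x)$ whenever $K\subseteq L^+$.
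\end{proof}

For $x\in Y$, the \emph{trunk} $C_x$ is the union of the paths $P_J(x)$ over all active nodes $J$. It is connected, and Lemma~\ref{lem:label} gives:
\begin{enumerate}
\item[(T)] If $v\in C_x$ and $b=\lambda(v)$, then $b$ is late, $J_b\cap B\subseteq I(v)$, and $v\in P_{J_b}(x)$.
\end{enumerate}
In particular, a common vertex of $C_x$ and $C_y$ yields $z_{J_b}(x)=z_{J_b}(y)$ for some $b$. So the trunks are pairwise disjoint.

A shortest path from a trunk to a landmark may still run through other trunks. The next lemma overcomes this when $B$ omits just one landmark.

\begin{lem}\label{lem:exact}
If $B=A\sm\{a\}$ and $|Y|>|B|$, then $G$ has a $|B|$-frame of size $|Y|-|B|$.
\end{lem}

\begin{proof}
For $b\in B$, let
\[
W_b:=\{v\in V(G):\lambda(v)=b\text{ and }J_b\cap B\not\subseteq I(v)\}.
\]
These sets are pairwise disjoint. By (I), every $b$-step from a vertex of $W_b$ lies in $W_b$. So if $W_b$ is nonempty, then it is spanned by a tree of height at most $D$ rooted at $b$. These will be the trees of the frame.

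The partition in Lemma~\ref{lem:grow} consists of singletons and one two-element node, which contains $a$ and whose leader is not $a$. So if $J_b^-=\{b\}$ and $a\in J_b^+$, then Lemma~\ref{lem:split}(c) applies to $J_b$ and $a$. In this situation, call $b$ \emph{exceptional} if (c1) fails. For each late $b$, define a rule
\[
\rho_b:=\begin{cases}
\sigma_{J_b}&\text{if $b$ is not exceptional,}\\
\tau&\text{if $b$ is exceptional and (c2) holds with the rule $\tau$,}\\
\sigma_{J_b^+}&\text{otherwise.}
\end{cases}
\]
In the third case (c3) holds, so $|J_b^+|\geq3$ and $J_b^+$ is active. Hence in every case $\rho_b$ extends $\sigma_{J_b}$, and $z_{\rho_b}$ is injective on $Y$.

For $x\in Y$, let $\Omega_x$ be the set of vertices $v$ such that $b:=\lambda(v)$ is late, $J_b\cap B\subseteq I(v)$, and $z_{\rho_b}(v)=z_{\rho_b}(x)$. The sets $\Omega_x$ are disjoint from each other and from the sets $W_b$. By (T), $\Omega_x$ contains $C_x$. Let $C'_x$ be the component of $G[\Omega_x]$ that contains $C_x$. At most $|B|$ of these components meet $B$. It suffices to show that each of the others is adjacent to every $W_b$.

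So assume that $C'_x$ avoids $B$, and fix $b\in B$. Put $J:=J_b$ and $z:=z_J(x)$. Then $z\in C_x$ and $z\neq b$. By Lemma~\ref{lem:label}, $J\cap B\subseteq I(z)$, and $\lambda(z)$ is the last element of $J\cap B$.

\textbf{Case 1.} $b$ is not late. Then $J^+\cap B=\{b\}$. Let $u:=\sigma_{J^+}(z)$. By (S) and (I), we have $b\in I(u)\subseteq I(z)\sm J^-$. Since $J^-$ meets $B$, it follows that $u\in W_b$.

\textbf{Case 2.} $b$ is late and not exceptional. Now $\lambda(z)=b$. By (I), it is enough to find a $b$-step from $z$ that is not a $(J\cap B)$-step. If $a\notin J^+$, then $J^+\subseteq B$, and any $b$-step will do because $x$ fits $J$. If $a\in J^+$, then $J^-=\{b\}$, and (c1) provides the step.

\textbf{Case 3.} $b$ is exceptional and (c2) holds. Here $\rho_b$ is a rule for $J\cap B$. Every vertex $v$ of $P_{\rho_b}(z)$ satisfies $J\cap B\subseteq I(v)\subseteq I(z)$, so $\lambda(v)=b$. Thus this path lies in $C'_x$. Its last vertex is not $b$ and has no $(J\cap B)$-step. Any $b$-step from that vertex lies in $W_b$.

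\textbf{Case 4.} $b$ is exceptional and (c2) fails. Take $x'$ as in (c3), with $c=b$. Let $Q$ be the part of $P_{J^+}(x')$ from $z_J(x')$ to $z_{J^+}(x')=z_{J^+}(x)$. The last vertex of $Q$ lies in $C_x$. We show that $Q\subseteq\Omega_x\cup W_b$, and that its first vertex lies in $W_b$. This yields the required edge.

Let $v\in Q$ be reached from $x'$ after $r$ steps of $P_{J^+}(x')$. For $b'\in B\sm\{b\}$ we have $g_{b'}(x')=0$, and hence $g_{b'}(v)\geq-r$. Equality holds if $b'\in J^+$. The inequality is strict if $b'$ comes after $J$, by (S) applied to $x'$ and the ancestors of $J$. There are three possibilities.
\begin{itemize}
\item If $g_b(v)<-r$, then $I(v)=\{b\}$ and $v\in W_b$. This happens for $v=z_J(x')$, because $g_b(x')<0$ and $P_J(x')$ consists of $b$-steps.
\item If $g_b(v)=-r$, then $\lambda(v)=b$ and $J\cap B\subseteq I(v)$.
\item If $g_b(v)>-r$, then $\lambda(v)$ is the last element $b'$ of $J^+\cap B$. As $J^+$ is active, $b'$ is late and $J_{b'}\subseteq J^+$. Thus $J_{b'}\cap B\subseteq I(v)$.
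\end{itemize}
In the last two cases, $\rho_{\lambda(v)}$ extends $\sigma_{J^+}$. Since $z_{J^+}(v)=z_{J^+}(x)$, we conclude that $v\in\Omega_x$.
\end{proof}

\begin{lem}\label{lem:frame}
For all positive integers $k$ and $s$ there is a constant $\gamma$ with the following property. If $t\geq1$ and $G$ has no $s$-frame of size $t$, then every set $X_0$ that is resolved by at most $k$ vertices has size at most $\gamma t^kD^s$.
\end{lem}

\begin{proof}
First let $s=1$, and fix a vertex. For each $i\geq1$, fewer than $t$ vertices are at distance $i$ from it. Otherwise $t$ of them would form a frame with a breadth-first spanning tree of the ball of radius $i-1$. So $|V(G)|\leq tD+1$.

For $s\geq2$ we use induction on $k$. If $k\leq s$ then $|X_0|\leq(D+1)^s$. So suppose that $k>s$, and that a set $A$ of $k$ vertices resolves $X_0$. Take $X$ from Lemma~\ref{lem:split}. If $k-2$ landmarks resolve $X$, then we are done by induction. Otherwise Lemma~\ref{lem:grow} gives a set $B$ of $k-1\geq s$ landmarks. By Lemma~\ref{lem:exact}, each value of $f_B$ is taken by fewer than $t+k$ vertices of $X$. Thus $B$ resolves a set of at least $\varepsilon|X_0|/(t+k)$ vertices, and induction applies again.
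\end{proof}

\subsection{Gadgets}

Fix $s\geq1$. A \emph{$0$-gadget} is a connected subgraph of $G$ with a list of $s$ of its vertices, called \emph{ports}, which need not be distinct. For $p\geq1$, a \emph{$p$-gadget} consists of $(p-1)$-gadgets $\Gamma_1,\dots,\Gamma_h$ and connected sets $R_{i,j}$, for $i\in[1,s]$ and $j\in[1,h]$. These are all pairwise disjoint. Each $R_{i,j}$ is adjacent to the $i$-th port of $\Gamma_j$, and to $R_{i,j+1}$ if $j<h$. The union $R_i:=R_{i,1}\cup\dots\cup R_{i,h}$ is the $i$-th \emph{rail}, and one of its vertices is designated as the $i$-th port. The vertex set of every gadget is connected.

An $s$-frame has \emph{level} $p$ if each body is a $p$-gadget whose $i$-th port is adjacent to the $i$-th tree, for each $i$. Every frame has level $0$. We fix a neighbour of the $i$-th port in the $i$-th tree, and call it an \emph{attachment} of the body. A vertex is an attachment of at most $\Delta$ bodies.

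\begin{lem}\label{lem:comb}
There is a constant $\gamma=\gamma(s,h)$ with the following property. In an $s$-frame of level $p$ and size at least $(2\Delta)^\gamma$, some $h$ bodies form a $(p+1)$-gadget whose rails are the vertex sets of the trees. Its ports may be chosen arbitrarily on the rails.
\end{lem}

\begin{proof}
Let $T_1,\dots,T_s$ be the trees, and let $u$ be large in terms of $s$ and $h$. We first select $u$ bodies whose attachments in each $T_i$ are distinct and span a subtree of maximum degree at most $4$.

Initially all bodies are candidates. Select any candidate. Then, for each $i$ in turn, let $S_i$ consist of the attachments in $T_i$ of the bodies selected so far, and the vertices of degree at least $3$ in the subtree that they span. Thus $|S_i|\leq2u$. Discard the at most $2u\Delta$ candidates attached in $S_i$. Of the rest, keep only those attached in the most popular component of $T_i-S_i$; there are at most $2u\Delta$ components. Starting from $(4u\Delta)^{su}$ candidates, this can be repeated until $u$ bodies are selected. A vertex enters $S_i$ with degree at most $3$ in the spanned subtree. All later attachments lie in one branch at that vertex, so its degree grows by at most $1$.

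Consider a rooted tree of maximum degree at most $4$ with many marked vertices. Walk down from the root, always moving to a child whose subtree has the most marked vertices. In one move, the number $m$ of marked vertices in the current subtree drops to no less than $(m-1)/4$. So it drops many times. Hence many marked vertices have distinct nearest vertices on the path of the walk.

Apply this to $T_1,\dots,T_s$ in turn, each time keeping only the bodies found. We obtain many bodies and a path in each $T_i$ that orders them linearly. By repeated use of the Erd\H{o}s--Szekeres theorem, there are $h$ bodies on which these orders agree up to reversal. Cutting each path between consecutive bodies splits $T_i$ into the sets $R_{i,1},\dots,R_{i,h}$.
\end{proof}

Next we describe which graphs can be laid out in a gadget. The definition is a recursive version of vertex separation, which equals pathwidth \cite{Kinnersley}. No set has \emph{$s$-depth} at most $0$. For $p\geq1$, a nonempty set $C\subseteq V(H)$ has $s$-depth at most $p$ if it has an ordered partition $(C_1,\dots,C_m)$ such that:
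\begin{itemize}
\item each $C_j$ is a single vertex, or has $s$-depth at most $p-1$ and has no neighbour in $C_{j+1}\cup\dots\cup C_m$; and
\item $|Z_j|\leq s$ for all $j\in[0,m]$, where $Z_j$ consists of $N(C)$ and the vertices of $C_1\cup\dots\cup C_j$ that have a neighbour in $C_{j+1}\cup\dots\cup C_m$.
\end{itemize}

\begin{lem}\label{lem:embed}
If $V(H)$ has $s$-depth at most $p$, then $G$ contains no $p$-gadget.
\end{lem}

\begin{proof}
We prove the following by induction on $p$. Let $C$ have $s$-depth at most $p$, let $\Gamma$ be a $p$-gadget, and let $\iota:N(C)\to[1,s]$ be injective. Then $\Gamma$ contains disjoint connected sets $\Phi(v)$, for $v\in C\cup N(C)$, such that $\Phi(v)$ contains port $\iota(v)$ whenever $v\in N(C)$, and $\Phi(v)$ is adjacent to $\Phi(w)$ for every edge $vw$ of $H$ with $v\in C$. The case $C=V(H)$ gives an $H$ minor, and hence the lemma.

Give the whole rail $R_{\iota(v)}$ to each $v\in N(C)$. Then process $C_1,\dots,C_m$ in order, noting that $m\leq h$. Step $j$ uses only $\Gamma_j$ and $R_{1,j},\dots,R_{s,j}$. After step $j$, each $v\in Z_j$ will \emph{hold} a rail $i(v)$ of its own, meaning that $R_{i(v),j}\subseteq\Phi(v)$. Vertices of $N(C)$ hold their rails throughout.

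Suppose that $C_j=\{w\}$. Add $R_{i(v),j}$ to $\Phi(v)$ for each $v\in Z_{j-1}\cap Z_j$. Let $\Phi(w)$ consist of $\Gamma_j$ and all the remaining sets $R_{i,j}$. Then $\Phi(w)$ is connected. It is adjacent to $\Phi(v)$ for every $v\in Z_{j-1}$: through a port of $\Gamma_j$ if $v\in Z_j$, and along rail $i(v)$ otherwise. If $w\in Z_j$, then $|Z_{j-1}\cap Z_j|<s$, so $w$ can hold one of the remaining rails.

Otherwise $N(C_j)\subseteq Z_{j-1}$ and $Z_j\subseteq Z_{j-1}$. Add $R_{i(v),j}$ to $\Phi(v)$ for each $v\in Z_{j-1}$. Apply induction to $C_j$ and $\Gamma_j$, with the injection $v\mapsto i(v)$. For $v\in N(C_j)$, the set obtained in $\Gamma_j$ is adjacent to $R_{i(v),j}$, and we add it to $\Phi(v)$.
\end{proof}

\subsection{Proof of the Pathwidth Bound}

\begin{prop}\label{prop:pw}
For every $k$ there is a constant $\gamma=\gamma(H,k)$ such that every subset of $V(G)$ that is resolved by at most $k$ vertices has size at most $(2\Delta)^\gamma D^{\pw(H)}$.
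\end{prop}

\begin{proof}
Let $s:=\pw(H)$. List the vertices $v_1,v_2,\dots$ of $H$ in order of their first bag in a path-decomposition of width $s$. For this partition into single vertices, $Z_j\cup\{v_{j+1}\}$ lies in the first bag of $v_{j+1}$. So $V(H)$ has $s$-depth at most $1$. By Lemmas~\ref{lem:comb} and~\ref{lem:embed}, $G$ has no $s$-frame of size $(2\Delta)^{\gamma'}$, for some constant $\gamma'$. Now apply Lemma~\ref{lem:frame}.
\end{proof}

Theorem~\ref{thm:pw} follows from Corollary~\ref{cor:few} and Proposition~\ref{prop:pw}, with $k=h-1$ and $\Delta=(3\beta)^{h-1}$.

\section{Arbitrary Minor-Closed Classes}\label{sec:all}

We now estimate the growth exponent of every class.

\begin{thm}\label{thm:all}
Let $\CC$ be a proper minor-closed class that contains all paths. Then
\[
\theta(\CC)\leq e(\CC)\leq30\,\theta(\CC)+31.
\]
Moreover, there is a constant $\gamma$ such that $n_\CC(\beta,D)\leq(2\beta)^\gamma D^{30\theta(\CC)+31}$ for all positive integers $\beta$ and $D$.
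\end{thm}

\subsection{Proof of the Upper Bound}\label{sec:upper}

We show that the first frame costs a factor of $D^{s+1}$, and that each further level costs a factor of $D$. Then we show that $H$ has small $s$-depth for a small value of $s$. Twice we use the fact that a digraph with $N$ vertices and maximum out-degree at most $r$ has an independent set of size at least $N/(2r+1)$.

\begin{lem}\label{lem:large}
For all $k\geq1$ and $s\geq2$ there is a constant $\gamma$ with the following property. If $M\geq1$, and at most $k$ vertices resolve a set $X_0$ with $|X_0|\geq\gamma MD^{s+1}$, then $G$ has an $s$-frame of size $M$.
\end{lem}

\begin{proof}
Let $A$ resolve $X_0$, where $|A|\leq k$, and take $X$ from Lemma~\ref{lem:split}. If $\gamma$ is large, then $|X|>(D+1)^{s-1}$, so no set of fewer than $s$ landmarks resolves $X$. Take $B$ from Lemma~\ref{lem:grow}. Again for large $\gamma$, the function $f_B$ is constant on a set $Y\subseteq X$ with $|Y|\geq s+(2sD+1)M$. We use the notation of Section~\ref{sec:frames}. Discard the at most $s$ vertices of $Y$ whose trunks meet $B$.

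For $x\in Y$ and $b\in B$, let $E_b(x)$ be the part of $P_{\{b\}}(x)$ strictly after $z_{J_b}(x)$. This path starts at a neighbour of $C_x$, ends at $b$, and has at most $D$ vertices. By Lemma~\ref{lem:label}, $\lambda=b$ on $E_b(x)$. By (T), $E_b(x)$ avoids $C_x$.

Draw an arc from $x$ to $y$ if some path $E_b(x)$ meets $C_y$. Since the trunks are disjoint, every out-degree is at most $sD$. Take an independent set $Y'$ of size $M$. For each $b\in B$, the paths $E_b(x)$ with $x\in Y'$ all follow the rule $\sigma_{\{b\}}$, so their union is a tree of height at most $D$ rooted at $b$. These trees are disjoint because $\lambda$ distinguishes them. Together with the trunks $C_x$ for $x\in Y'$, they form a frame.
\end{proof}

\begin{lem}\label{lem:level}
For every $s\geq2$ there is a constant $\gamma$ with the following property. If $M\geq2$, and $G$ has an $s$-frame of level $p$ and size $N\geq(2\Delta)^\gamma DM$, then $G$ has an $s$-frame of level $p+1$ and size $M$.
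\end{lem}

\begin{proof}
Let $t=(2\Delta)^{\gamma(s,h)}$ be the size required by Lemma~\ref{lem:comb}, and put $L:=4s\cdot4^{sd}\,t$. We may assume that $N\geq L$.

Split each tree $T_i$ of the frame into subtrees, called \emph{blocks}, as follows. Repeatedly cut off a lowest rooted subtree that carries at least $L$ attachments, counted with multiplicity. Whatever remains is one last block. Each block carries at most $\Delta L$ attachments, and there are at most $s(N/L+1)\leq2sN/L$ blocks in total. The \emph{signature} of a body is the $s$-tuple of blocks that contain its attachments.

Form a graph on the blocks, in which two blocks are adjacent if they occur in a common signature. For $i\neq j$, its edges between blocks of $T_i$ and blocks of $T_j$ form a minor of $G$. So this graph has an orientation with maximum out-degree at most $sd$, and is therefore $2sd$-degenerate. Hence it has at most $4^{sd}\cdot2sN/L=N/(2t)$ nonempty cliques. Every signature is a clique. Call a signature \emph{popular} if at least $t$ bodies have it. Then at least half of the bodies have a popular signature, so there are at least $N/(2\Delta L)$ popular signatures.

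For a signature $\Sigma$, let $Q_i(\Sigma)$ be the path in $T_i$ from the top vertex of its $i$-th block to the root. Draw an arc from $\Sigma$ to another popular signature $\Sigma'$ if some $Q_i(\Sigma)$ meets the $i$-th block of $\Sigma'$. Every out-degree is at most $s(D+1)\Delta L$. For large $\gamma$, there is an independent set of $M$ popular signatures. Their blocks are pairwise disjoint. As $M\geq2$, none of these blocks contains a root.

For each chosen signature, apply Lemma~\ref{lem:comb} to its blocks and its bodies. We obtain $M$ disjoint $(p+1)$-gadgets, whose ports we take to be the top vertices of the blocks. The $i$-th tree of the new frame is the union of the chosen paths $Q_i(\Sigma)$, each without its first vertex.
\end{proof}

The next lemma concerns $H$ alone. We use the following standard fact \cite{RS2}. If $\tw(H)<w$ and $N\subseteq V(H)$, then there is a set $S_0$ of at most $w$ vertices such that each component of $H-S_0$ contains at most half of $N$.

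\begin{lem}\label{lem:depth}
If $w$ is an integer with $\tw(H)<w$ and $\pw(H)<w^2$, then $V(H)$ has $24w$-depth at most $6w+1$.
\end{lem}

\begin{proof}
Write depth for $24w$-depth. A \emph{piece} is a nonempty connected subset of $V(H)$. A piece $C$ is \emph{small} if $|N(C)|\leq3w$. We start with two observations.

(1) \emph{Let $S\subseteq C$, and let $U_1,\dots,U_m$ be a path-decomposition of $H[S]$ with $|N(C)\cup U_i|\leq24w$ for all $i$. Suppose that each component of $H[C\sm S]$ has depth at most $p-1$, and has all its neighbours in $N(C)\cup U_i$ for some $i$. Then $C$ has depth at most $p$.}

Indeed, assign each component to such an index $i$. For $i=1,\dots,m$, list the vertices whose first bag is $U_i$, and then the components assigned to $i$. While index $i$ is being processed, every listed vertex with an unlisted neighbour in $C$ lies in $U_i$.

(2) \emph{Let $C$ be a piece with $|N(C)|\leq23w$, and suppose that every small piece contained in $C$ has depth at most $p$. Then $C$ has depth at most $p+5$.}

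Indeed, take $S_0$ as above for $N=N(C)$, and apply (1) with the single bag $S=S_0\cap C$. Each component $C'$ of $H[C\sm S]$ satisfies $|N(C')|\leq\frac12|N(C)|+w$. After at most five such rounds, all remaining pieces are small.

We now prove by induction on $j$ that every small piece $C$ with $\pw(H[C])<jw$ has depth at most $6j$. This is vacuous for $j=0$. For $j\geq1$, let $V_1,\dots,V_n$ be a path-decomposition of $H[C]$ with bags of size at most $jw$. Put $V_0:=V_{n+1}:=\emptyset$. Call a small piece $F\subseteq C$ \emph{heavy} if $\pw(H[F])\geq(j-1)w$. By induction, we may assume that $C$ is heavy. If $F$ is heavy, then some bag $V_t$ contains more than $(j-1)w$ vertices of $F$. We call such an index $t$ a \emph{peak} of $F$. Note that then $|V_t\sm F|<w$.

Put $t_0:=0$. Given $t_{i-1}$, consider the inclusion-minimal heavy pieces that avoid $V_0\cup\dots\cup V_{t_{i-1}}$. Among them choose $F_i$, and a peak $t_i$ of $F_i$, with $t_i$ least possible. Stop after $F_m$, when no such piece remains, and put $t_{m+1}:=n+1$. For $i\in[1,m]$, let $S_i$ consist of
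\begin{itemize}
\item the set $V_{t_i}\sm F_i$,
\item one vertex of $V_{t_i}\cap F_i$, and
\item the vertices of $N(F_i)$ that lie in $V_0\cup\dots\cup V_{t_{i+1}}$.
\end{itemize}
Then $|S_i|\leq4w$. Since $F_i$ avoids $V_0\cup\dots\cup V_{t_{i-1}}$, we have $V_{t_{i-1}}\cap V_{t_i}\subseteq S_i$, and every vertex of $S_i$ lies in a bag $V_t$ with $t_{i-1}<t\leq t_{i+1}$.

Let $S:=S_1\cup\dots\cup S_m$. Let $U_i$ be the set of vertices of $S$ that lie in a bag $V_t$ with $t_{i-1}\leq t\leq t_{i+1}$. Then $U_1,\dots,U_m$ is a path-decomposition of $H[S]$. A vertex of $U_i\cap S_l$ with $l\geq i+3$ lies in $V_{t_{i+1}}\cap V_{t_{i+2}}\subseteq S_{i+2}$. One with $l\leq i-3$ lies in $V_{t_{i-2}}\cap V_{t_{i-1}}\subseteq S_{i-1}$. So $U_i$ is covered by the sets $S_l$ with $|l-i|\leq2$, and $|N(C)\cup U_i|\leq23w$.

Let $C'$ be a component of $H[C\sm S]$. Suppose that it meets both $V_{t_{i-1}}$ and $V_{t_i}$, and take a shortest path in $C'$ between these two bags. This path lies in $V_0\cup\dots\cup V_{t_i}$. It starts outside $F_i$ and ends in $F_i$, so it contains a vertex of $N(F_i)$. That vertex is in $S_i$, which is impossible. Hence the indices of the bags that meet $C'$ form an interval containing at most one $t_i$. There are two cases.
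\begin{itemize}
\item The interval lies strictly between $t_{i-1}$ and $t_i$, where $i\in[1,m+1]$. Then $C'$ contains no heavy piece, by the choice of $t_i$ or by the stopping rule.
\item The interval contains $t_i$, and lies strictly between $t_{i-1}$ and $t_{i+1}$. Then $C'$ meets $F_i$ and avoids $N(F_i)$, so it is a proper subset of $F_i$. By minimality, $C'$ contains no heavy piece.
\end{itemize}
In both cases $N(C')\subseteq N(C)\cup U_{\min\{i,m\}}$. By induction and (2), $C'$ has depth at most $6j-1$. By (1), $C$ has depth at most $6j$.

Finally, every component of $H$ is a small piece of pathwidth less than $w^2$. So each has depth at most $6w$, and $V(H)$ has depth at most $6w+1$.
\end{proof}

\begin{prop}\label{prop:all}
For every $k$ there is a constant $\gamma=\gamma(H,k)$ such that every subset of $V(G)$ that is resolved by at most $k$ vertices has size at most $(2\Delta)^\gamma D^{30\theta(H)+31}$.
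\end{prop}

\begin{proof}
Put $w:=\theta(H)+1$, $s:=24w$ and $p:=6w+1$. Then $s+p=30\theta(H)+31$. By Lemmas~\ref{lem:depth} and~\ref{lem:embed}, $G$ has no $p$-gadget. Suppose that at most $k$ vertices resolve a set of size more than $(2\Delta)^\gamma D^{s+p}$, where $\gamma$ is large. Apply Lemma~\ref{lem:large} once, and then Lemma~\ref{lem:level} $p-1$ times. This gives an $s$-frame of level $p-1$ that is large enough for Lemma~\ref{lem:comb}. So $G$ has a $p$-gadget, a contradiction.
\end{proof}

Choose $H\notin\CC$ with $\theta(H)=\theta(\CC)$. Since $\CC$ contains all paths, $H$ has an edge. The upper bound in Theorem~\ref{thm:all} now follows from Corollary~\ref{cor:few} and Proposition~\ref{prop:all}.

\subsection{Proof of the Lower Bound}

Graphs of treewidth $m-1$ with about $D^m$ distance vectors were constructed by Joret and Rambaud \cite[Theorem~36]{JR}; see also \cite{BBFQR}. We need to control the pathwidth as well, so we give a self-contained construction.

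Fix $n\geq2$. We define a graph $L_m$ with $m$ \emph{roots} $r_1,\dots,r_m$. Let $L_1$ be a path on $n$ vertices, rooted at one end. To form $L_{m+1}$, take $n$ disjoint copies of $L_m$, and write $(v,j)$ for the vertex $v$ in the $j$-th copy. Add the edges $(r_i,j)(r_i,j+1)$ for all $i\in[1,m]$ and $j\in[1,n-1]$. The roots of $L_{m+1}$ are $(r_1,1),\dots,(r_m,1)$ and $(r_1,n)$, in this order. Thus $L_m$ has $n^m$ vertices.

\begin{lem}\label{lem:resolved}
The roots of $L_m$ resolve $V(L_m)$, and every vertex is at distance at most $m(n-1)$ from the first root.
\end{lem}

\begin{proof}
This is clear for $m=1$. Every edge of $L_{m+1}$ either changes the first coordinate along an edge of $L_m$, or changes the second coordinate by $1$. It follows that
\[
\dist((v,j),(r_i,j'))=\dist(v,r_i)+|j-j'|.
\]
This gives the bound on distances by induction. The distances from $(v,j)$ to $(r_1,1)$ and $(r_1,n)$ differ by $2j-n-1$, so they determine $j$. The distances to the first $m$ roots then determine $v$, by induction.
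\end{proof}

\begin{lem}\label{lem:width}
If $m\geq2$, then $\tw(L_m)\leq m-1$ and $\pw(L_m)\leq\binom m2+1$.
\end{lem}

\begin{proof}
Let $L_m^+$ be obtained from $L_m$ by making the roots pairwise adjacent. We show by induction that $\tw(L_m^+)\leq m$, which is clear for $m=1$. The Cartesian product of $K_m$ and an $n$-vertex path has a path-decomposition of width $m$ in which each copy of $K_m$ is a bag. Gluing a copy of $L_m^+$ onto each of these cliques gives a graph of treewidth at most $m$. This graph contains $L_{m+1}$, and the first $m$ roots form a clique in it. So $\tw(L_{m+1})\leq m$, and adding the last root to every bag shows that $\tw(L_{m+1}^+)\leq m+1$.

In the same path-decomposition, insert after each copy of $K_m$ a path-decomposition of the corresponding copy of $L_m$, with the $m$ roots added to every bag. This shows that $\pw(L_{m+1})\leq\pw(L_m)+m$. Since $\pw(L_1)=1$, the second bound follows.
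\end{proof}

\begin{lem}\label{lem:lower}
For all integers $m\geq2$, $\beta\geq m$ and $D\geq4m$, there is a connected graph $L$ with metric dimension at most $\beta$, diameter at most $D$ and $\theta(L)<m$, whose order is at least $\lfloor\beta/m\rfloor\lfloor D/(2m)\rfloor^m$.
\end{lem}

\begin{proof}
Let $n:=\lfloor D/(2m)\rfloor$ and $q:=\lfloor\beta/m\rfloor$. If $q=1$, take $L:=L_m$. Otherwise take $q$ disjoint copies of $L_m$, and add a vertex adjacent to the first root of each copy. The new vertex is equidistant from all the first roots. Any other vertex is strictly closer to the first root of its own copy than to the other first roots. So by Lemma~\ref{lem:resolved}, the $qm$ roots resolve $V(L)$, and the diameter is at most $2m(n-1)+2\leq D$. By Lemma~\ref{lem:width}, $\tw(L)\leq m-1$ and $\pw(L)\leq\binom m2+2<m^2$.
\end{proof}

If $\theta(\CC)=1$, then paths show that $e(\CC)\geq1$. Otherwise apply Lemma~\ref{lem:lower} with $m=\theta(\CC)$. The graphs obtained belong to $\CC$ by the definition of $\theta(\CC)$, so $e(\CC)\geq m$. This proves Theorem~\ref{thm:all}.

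\section{Tight Bounds}\label{sec:tight}

A minor-closed class that omits a planar graph has bounded treewidth \cite{RS5}. For such classes, the dependence on $\beta$ can be made linear. We use the guarding-set lemma of Beaudou et al.\ \cite{BBFQR}, which gives the following. If $\tw(G)\leq w$ and $\emptyset\neq A\subseteq V(G)$, then there is a family of at most $2|A|$ vertex sets, each of size at most $2w+2$, such that for every vertex $v$, one of these sets meets all paths from $v$ to $A$.

\begin{thm}\label{thm:linear}
Let $\CC$ be a minor-closed class that omits some planar graph. Let $H\notin\CC$ be a graph with at least one edge, and let $p:=\min\{\pw(H),30\theta(H)+31\}$. Then $n_\CC(\beta,D)=O(\beta D^p)$, where the constant depends only on $\CC$ and $H$.
\end{thm}

\begin{proof}
Let $G\in\CC$ be connected with diameter at most $D$, and let $A$ be a resolving set of $\beta$ or fewer vertices. For a member $S$ of the above family, let $X_S$ be the set of vertices $v$ such that $S$ meets all paths from $v$ to $A$. It suffices to show that $|X_S|=O(D^p)$.

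For $v\in X_S$, the distances from $v$ to $S$ determine the distances from $v$ to $A$. So $S$ resolves $X_S$. Let $G_S$ be the union of $G[X_S]$ and one shortest path between each two vertices of $S$. We have $S\subseteq X_S$, and every neighbour of a vertex of $X_S\sm S$ lies in $X_S$. Hence distances from $X_S$ to $S$ are the same in $G_S$ as in $G$. So $S$ resolves $X_S$ in $G_S$, and $G_S$ has diameter at most $3D$. A vertex has at most $3^{|S|}$ neighbours in $X_S$, so $G_S$ has maximum degree at most $3^{|S|}+|S|^2$. Since $|S|$ is bounded, the result follows by applying Propositions~\ref{prop:pw} and~\ref{prop:all} to $G_S$.
\end{proof}

Theorems~\ref{thm:pw} and~\ref{thm:linear} and Lemma~\ref{lem:lower} give matching bounds in the following situation.

\begin{cor}\label{cor:tight}
Let $p\geq2$. Let $\CC$ be a minor-closed class that contains all graphs of treewidth less than $p$, and omits some graph of pathwidth $p$. Then $n_\CC(\beta,D)=\Theta(D^p)$ for every fixed $\beta\geq p$. If $\CC$ also omits a planar graph, then $n_\CC(\beta,D)=\Theta(\beta D^p)$, uniformly for $\beta\geq p$ and $D\geq4p$.\qed
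\end{cor}

Corollary~\ref{cor:tight} applies to $H$-minor-free graphs whenever $\tw(H)=\pw(H)\geq2$, and to several other familiar classes. For example:
\begin{itemize}
\item For $2\leq s\leq t$, the graphs with no $K_{s,t}$ minor have exponent $s$.
\item For $2\leq s\leq t$, the graphs with no $s\times t$ grid minor have maximum order $\Theta(\beta D^s)$.
\item The graphs of Euler genus at most $g$ have exponent $3$. They omit $K_{3,2g+3}$, and they include all graphs of treewidth $2$.
\item For $p\geq3$, the graphs with Colin de Verdi\`ere parameter at most $p$ have exponent $p$. They omit $K_{p,p}$ \cite{HLS}, and they include all graphs of treewidth less than $p$ \cite{GB}. The case $p=4$ shows that linklessly embeddable graphs have exponent $4$.
\end{itemize}

\end{document}
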